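\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\usepackage{iopams}

\begin{document}

\title{Optimal realization of quantum games on a one-way quantum computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many qubits a one-way quantum computer needs to play the
quantum Prisoner's Dilemma exactly. The four-photon demonstration of this game
covered only part of the two-parameter strategy space, and six photons were
thought necessary for the rest. We show that a two-qubit cluster state covers
all of it, without postselection, if each player sends sixteen classical bits
to the referee. For unrestricted $SU(2)$ strategies six qubits are necessary
and sufficient. The $n$-player game needs exactly $3n$ qubits when $n$ is even
and exactly $n$ when $n$ is odd. The lower bounds hold for every resource state
and every finite message length, even with postselection.
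\end{abstract}

\maketitle

\section{Introduction}

In a quantum game the players make their moves by acting on quantum systems
\cite{Meyer,EWL,BHmulti}. Such games are simple models of parties who share
entanglement but have conflicting interests. Their equilibria depend strongly
on which moves are available, so a physical realization should offer the whole
strategy space that is being studied.

The Prisoner's Dilemma shows this clearly. Eisert, Wilkens and Lewenstein
\cite{EWL} found that entanglement removes the dilemma within a two-parameter
family of unitaries. Benjamin and Hayden \cite{BHcomment} pointed out that no
pure equilibrium survives when all of $SU(2)$ is allowed. Van Enk and Pike
\cite{vanEnk} asked how much of the quantum game could be reproduced
classically (see also \cite{Groisman}).

The game was first implemented by nuclear magnetic resonance \cite{Du}.
Paternostro, Tame and Kim \cite{PTK} then adapted it to the one-way model
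\cite{RB}, in which an entangled state is consumed by single-qubit
measurements. They proposed a four-qubit box cluster for part of the
two-parameter family and a larger cluster for all of it, in both cases with
postselected outcomes. Prevedel, Stefanov, Walther and Zeilinger \cite{PSWZ}
realized the box scheme with photons and stated that the entire family would
require a six-photon cluster. Later work with local measurements includes the
four-player Minority game \cite{Schmid} and games in a Bell-test setting
\cite{Chappell}. These games do not require the outcome distribution of the
final entangled measurement of \cite{EWL}. To our knowledge, the smallest
resource that reproduces this distribution has not been determined.

Here we determine it for the two-parameter family, for $SU(2)$, and for any
number of players with $SU(2)$ strategies. The two-parameter family needs two
qubits instead of six, at the price of longer classical messages. No finite
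message length gives a similar saving for $SU(2)$, where two players need six
qubits. Three players, however, need only three. All our results are
theoretical.

Section \ref{game} defines the games. Section \ref{model} specifies what
counts as a realization and states the main result. The protocols are given in
Section \ref{protocols} and discussed in Section \ref{disc}. The appendix
contains the remaining proofs.

\section{The Prisoner's Dilemma and its strategy spaces}
\label{game}

We use the circuit of \cite{PTK,PSWZ}. Let $X,Y,Z$ be the Pauli matrices, $H$
the Hadamard gate, $CP$ the controlled-$Z$ gate, and $P=CP\,(H\otimes H)$.
Players A and B choose unitaries $U_A$ and $U_B$, and the state
\begin{equation}
P^{\dagger}(U_A\otimes U_B)P|00\rangle
\label{circuit}
\end{equation}
is measured in the computational basis. The outcomes $00,01,10,11$ pay
$3,0,5,1$ to A and $3,5,0,1$ to B. The two-parameter space $\mathcal{S}_2$
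consists of
\begin{equation}
U(\theta,\phi)=\left(\begin{array}{cc}
e^{-i\phi}\cos(\theta/2) & -\sin(\theta/2)\\
\sin(\theta/2) & e^{i\phi}\cos(\theta/2)
\end{array}\right)
\end{equation}
with $\theta\in[0,\pi]$ and $\phi\in[0,\pi/2]$. The scheme of \cite{PSWZ}
reaches the subset $\mathcal{S}_1$ formed by $d=U(\pi,0)$ and
$q(\alpha)=U(0,\alpha)$, which includes $c=q(0)$.

We label strategies in $\mathcal{S}_2$ by the unit vectors
\begin{eqnarray*}
x&=&\left(\cos(\theta_A/2)\cos\phi_A,\ \sin(\theta_A/2),\
\cos(\theta_A/2)\sin\phi_A\right),\\
y&=&\left(\sin(\theta_B/2),\ \cos(\theta_B/2)\cos\phi_B,\
\cos(\theta_B/2)\sin\phi_B\right).
\end{eqnarray*}
Each ranges over the closed positive octant of the unit sphere. Put
$f_0(x,y)=x\cdot y$ and $f_i(x,y)=(x\times y)_i$ for $i=1,2,3$. The outcome
probabilities are
\begin{equation}
p_{11}=f_0^2,\qquad p_{10}=f_1^2,\qquad p_{01}=f_2^2,\qquad p_{00}=f_3^2 .
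\label{prob}
\end{equation}
This is a special case of Landsburg's quaternion formula \cite{Landsburg}, and
is derived in the appendix. We will refer to the outcomes $11,10,01,00$ by the
indices $k=0,1,2,3$.

For $n\geq2$ players the final measurement is in the
Greenberger--Horne--Zeilinger (GHZ) basis
\[
|G_{t,\epsilon}\rangle=\frac{|t\rangle+(-1)^{\epsilon}|\bar t\rangle}{\sqrt2}.
\]
Here $\epsilon\in\{0,1\}$, the string $t\in\{0,1\}^n$ has $t_1=0$, and $\bar t$
is its complement. The initial state is $|G\rangle=|G_{0,0}\rangle$. For
strategies $U_j\in SU(2)$ the outcome $(t,\epsilon)$ has probability
\begin{equation}
p(t,\epsilon)=|\langle G_{t,\epsilon}|U_1\otimes\cdots\otimes U_n|G\rangle|^2 .
\end{equation}
A phase gate on the first qubit turns this into the multiplayer game of
\cite{BHmulti}. For $n=2$, a Hadamard gate on the second qubit turns it into
(\ref{circuit}). These changes of basis only relabel strategies and outcomes.

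Let $(a_j,b_j)$ be the first column of $U_j$. For $\tau\in\{0,1\}^n$ of Hamming
weight $|\tau|$, define
\[
\zeta_\tau=\prod_{j:\tau_j=0}a_j\prod_{j:\tau_j=1}b_j,\qquad
F_\epsilon(\tau)=\frac{\zeta_\tau+(-1)^{\epsilon+|\tau|}\zeta_\tau^{*}}{2}.
\]
The appendix shows that
\begin{equation}
\langle G_{t,\epsilon}|U_1\otimes\cdots\otimes U_n|G\rangle
=F_\epsilon(t)+(-1)^{\epsilon}F_\epsilon(\bar t).
\label{amp}
\end{equation}
The number $F_\epsilon(\tau)$ is real when $\epsilon+|\tau|$ is even and
imaginary when it is odd. The two terms in (\ref{amp}) therefore interfere for
even $n$, but not for odd $n$. For three players, the resulting sums of two
squares appear in octonionic form in \cite{ABK}.

\section{Playing the game by single-qubit measurements}
\label{model}

A \emph{realization} starts from a resource state that does not depend on the
strategies. Each player receives some of its qubits and measures them one at a
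time. The bases may depend on her own strategy, on private coins and on her
earlier results. She then sends the referee a message from a fixed finite
alphabet, and the referee announces an outcome. For every strategy profile,
this outcome must have exactly the distribution given by the circuit.

For the lower bounds we allow more. The state may be mixed, and the referee may
hold and measure an arbitrary quantum system. The parties may share a random
variable of finite range and exchange a bounded number of classical bits. The
referee may also \emph{postselect}. This means that he may discard runs,
provided that for every profile he keeps a run with positive probability and
the runs he keeps have the correct distribution. The scheme of \cite{PSWZ} is
of this kind, with two qubits per player. There a player's extra rotation
amounts to a choice of basis for her second qubit.

\begin{table}[h]
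\centering
\begin{tabular}{|c|c||c|c|c|}
\hline
Players & Strategies & Qubits each & Resource state & Bits each\\ \hline\hline
$2$ & $\mathcal{S}_1$ & $0$ & none & $2$\\ \hline
$2$ & $\mathcal{S}_2$ & $1$ & two-qubit cluster & $16$\\ \hline
$n\geq2$ even & $SU(2)$ & $3$ & $3n$-qubit graph state & $2$\\ \hline
$n\geq3$ odd & $SU(2)$ & $1$ & $n$-qubit GHZ state & $2$\\ \hline
\end{tabular}
\caption{The minimum number of qubits per player, with the resource state and
message length of a protocol that attains it.}
\label{cost}
\end{table}

\medskip\noindent\textbf{Theorem.} \textit{For each row of Table \ref{cost}:}
\begin{enumerate}
\item \textit{There is a realization with the listed resources. It uses no
postselection, no shared randomness, no communication between the players and
no qubits at the referee.}
\item \textit{In any realization, even with all the extensions above, every
player holds at least the listed number of qubits.}
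\end{enumerate}
\textit{The protocols also have the following property.}
\begin{enumerate}
\setcounter{enumi}{2}
\item \textit{Suppose that one player makes an arbitrary measurement and sends
an arbitrary message, while the others follow the protocol. In the $SU(2)$
games this has the same effect as a mixed strategy on $SU(2)$, which does not
depend on the others' strategies. In the $\mathcal{S}_2$ game it cannot earn
more than $3$ against $d$.}
\end{enumerate}

By (iii), an equilibrium of the $SU(2)$ circuit game, for any payoff table,
remains one when the players control their own apparatus. The same holds for
the profile $(d,d)$ in $\mathcal{S}_2$, which pays $3$ to both. This property
is not automatic. In \cite{PSWZ} the move $d$ combines a projection at angle
$-\pi/2$ with a $Y$ rotation. If A keeps the rotation but sets her angle to
zero, the formulas given there yield $|10\rangle$ against $d$, and she earns
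$5$.

Part (ii) does not follow from counting parameters, as is done for blind
computation in \cite{Mantri}. The measurement bases of two qubits have four
real parameters, which is more than the three of $SU(2)$. Moreover, a
realization need not implement any unitary, as the last row of the table shows.
Our proof instead examines how an outcome probability vanishes. Zeros of
probabilities are also central to the recent proof that four-dimensional
quantum communication has no finite classical simulation \cite{deGois}. That
result concerns purely classical protocols with unlimited shared randomness,
and we do not use it.

\section{Optimal realizations}
\label{protocols}

We now prove part (i). Throughout, the referee replaces a malformed message by
a fixed valid one.

\medskip\noindent\textit{The set $\mathcal{S}_1$.}
Each player sends two bits $(\tau,e)$. For $d$ she sends $(1,1)$. For
$q(\alpha)$ she sends $(0,1)$ with probability $\sin^2\alpha$, and $(0,0)$
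otherwise. The referee announces $(e_A\oplus\tau_B,\ e_B\oplus\tau_A)$.
Substitution in (\ref{prob}) confirms the four cases $(q,q)$, $(q,d)$, $(d,q)$
and $(d,d)$. The statistics of $\mathcal{S}_1$ thus need no entanglement, in
line with \cite{vanEnk}.

\medskip\noindent\textit{The space $\mathcal{S}_2$.}
The players share $(|00\rangle+|11\rangle)/\sqrt2$, which is the two-qubit
cluster state up to a Hadamard gate. The idea is that $f_k^2$ can be sampled
classically on any small region where $f_k$ has constant sign. The entangled
pair is used only where the sign changes.

Let $v^{(i)}$ be the projection of $v\in\mathbb{R}^3$ onto the coordinate plane
perpendicular to the $i$th axis. Divide the positive quadrant of each of the
three planes into six closed sectors of angle $\delta=\pi/12$. A \emph{cell} is
a choice of one sector in each plane. It determines the cone of vectors whose
projections lie in those sectors. This cone lies in the positive octant and is
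an intersection of six half-spaces, so it has at most six extreme rays. We call
the unit vectors on these rays the \emph{corners} of the cell.

Any two corners of a cell satisfy $g\cdot g'>0$. Otherwise they would have
disjoint supports, and in some plane their projections would lie along the two
axes, which no sector allows.

If the $i$th sector of a cell has unit edge vectors $w$ and $w'$, we write
$v^{(i)}=\lambda w+\lambda'w'$ and set $L_iv=(\lambda,\lambda')$. Player A
proceeds as follows.
\begin{enumerate}
\item She selects a cell containing $x$ by a fixed rule, and writes
$x=\sum_g\kappa_g\,g$ over its corners, with $\kappa_g\geq0$.
\item She draws an ordered pair of corners $(g,g')$ with probability
$\kappa_g\kappa_{g'}\,g\cdot g'$. These numbers sum to $|x|^2=1$.
\item Independently, she draws a setting $i\in\{1,2,3\}$ uniformly. She
measures her qubit in a real orthonormal basis whose first vector is parallel
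to $L_ix$. Any real basis will do if $L_ix=0$.
\item She sends the cell, the pair, the setting and the result.
\end{enumerate}
There are at most $6^3\cdot6^2\cdot3\cdot2<2^{16}$ messages. Player B does the
same with $y$, and we call his pair $(h,h')$.

Call $i$ \emph{shared} if the two cells have the same $i$th sector. Both
players then use the same map $L_i$. For $k=0,\ldots,3$ and for shared $i$, the
referee computes
\begin{eqnarray}
R_k&=&\frac{f_k(g,h)f_k(g',h')+f_k(g,h')f_k(g',h)}{2\,(g\cdot g')(h\cdot h')},
\label{R}\\
T_i&=&9\sin^2\delta\;
\frac{(L_ig\cdot L_ig')(L_ih\cdot L_ih')}{(g\cdot g')(h\cdot h')}.
\label{T}
\end{eqnarray}
He then makes one random choice of outcome:
\begin{itemize}
\item an unshared $i$ has probability $R_i$;
\item a shared $i$ has probability $T_i$ if both players used setting $i$ and
obtained different results, and probability zero otherwise;
\item the outcome $0$ has the remaining probability.
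\end{itemize}
The appendix shows that these are valid probabilities for all messages.

To check the distribution, note that averaging over the pairs cancels the
denominators in (\ref{R}) and (\ref{T}). Bilinearity then gives the averages
\[
\langle R_k\rangle=f_k(x,y)^2,\qquad
\langle T_i\rangle=9\sin^2\delta\;|L_ix|^2|L_iy|^2 .
\]
Whether $i$ is shared depends only on $x$ and $y$, so an unshared $i$ occurs
with probability $f_i^2$. For a shared $i$, the event that both players use
setting $i$ and obtain different results is independent of the pairs. It has
probability
\[
\frac19\,\frac{\det(L_ix,L_iy)^2}{|L_ix|^2|L_iy|^2}.
\]
Hence $i$ occurs with probability
$\sin^2\delta\,\det(L_ix,L_iy)^2=f_i(x,y)^2$. If $L_ix$ or $L_iy$ vanishes,
then $\langle T_i\rangle=f_i=0$ and the conclusion is the same. The outcome $0$
has the remaining probability $f_0^2$, as (\ref{prob}) requires.

\medskip\noindent\textit{An odd number of players.}
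In both $SU(2)$ protocols, player $j$ sends two bits $(\tau_j,e_j)$. The
referee takes $t$ to be whichever of $\tau$ and $\bar\tau$ begins with $0$, and
sets $\epsilon=\sum_je_j \bmod 2$.

For odd $n$ the players share $|G\rangle$. Player $j$ draws $\tau_j=0$ with
probability $|a_j|^2$ and $\tau_j=1$ with probability $|b_j|^2$. She sets
$\varphi_j=\arg a_j$ in the first case and $\varphi_j=\arg b_j$ in the second.
She measures her qubit in the basis
\begin{equation}
\frac{|0\rangle+(-1)^{s}e^{2i\varphi_j}|1\rangle}{\sqrt2},\qquad s=0,1,
\label{equator}
\end{equation}
and, on obtaining $s_j$, sends $e_j=\tau_j\oplus s_j$.

The string $\tau$ has probability $|\zeta_\tau|^2$, and
$\sum_j\varphi_j=\arg\zeta_\tau$. The usual GHZ correlation \cite{Mermin} gives
$(-1)^{\sum_js_j}$ the mean value $\cos(2\sum_j\varphi_j)$. The pair
$(\tau,\epsilon)$ therefore has probability
\[
|\zeta_\tau|^2\,\frac{1+(-1)^{\epsilon+|\tau|}\cos(2\arg\zeta_\tau)}{2}
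=|F_\epsilon(\tau)|^2 .
\]
So $(t,\epsilon)$ is announced with probability
$|F_\epsilon(t)|^2+|F_\epsilon(\bar t)|^2$. This equals $p(t,\epsilon)$,
because for odd $n$ one term of (\ref{amp}) is real and the other is imaginary.

\medskip\noindent\textit{An even number of players.}
Here we use the standard one-way implementation of Euler rotations \cite{RBB},
arranged so that all feed-forward stays within each player's station. The
resource is
\begin{equation}
|\Psi_n\rangle=\frac12\sum_{u,v\in\{0,1\}}
\Big(H|u\rangle\otimes|u\oplus v\rangle\otimes H|v\rangle\Big)^{\otimes n},
\end{equation}
with one triple of qubits for each player. Up to Hadamard gates it is a graph
state. The graph has two hubs with $n-1$ leaves each, and $n$ further vertices
joined to both hubs. For $n=2$ it is the box cluster with an extra qubit
attached at each of two opposite corners.

For $z\in\{0,1\}^3$ let $\Sigma(z)=Z^{z_3}X^{z_2}Z^{z_1}$. The element
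$\langle v|\Sigma(z)|u\rangle$ equals $(-1)^{uz_1+vz_3}$ if $z_2=u\oplus v$,
and vanishes otherwise. Hence
\begin{equation}
\langle z^1\ldots z^n|\Psi_n\rangle
=2^{-n}\langle G|\Sigma(z^1)\otimes\cdots\otimes\Sigma(z^n)|G\rangle .
\label{psi}
\end{equation}
A player writes $U=e^{-i\gamma_3Z}e^{-i\gamma_2X}e^{-i\gamma_1Z}$. She measures
her three qubits in order, with results $s_1,s_2,s_3$, in the bases
\[
\langle\beta_0|=\cos\gamma\,\langle0|-i\sin\gamma\,\langle1|,\qquad
\langle\beta_1|=-i\sin\gamma\,\langle0|+\cos\gamma\,\langle1| .
\]
The successive angles are $\gamma=\gamma_1$, $(-1)^{s_1}\gamma_2$ and
$(-1)^{s_2}\gamma_3$. She sends $\tau=s_2$ and $e=s_1\oplus s_3$.

Any Pauli matrix $Q$ satisfies
$\sum_{b=0,1}\langle\beta_s|b\rangle Q^b=Q^se^{-i\gamma Q}$. With the chosen
signs, her measurements therefore replace $\Sigma(z)$ in (\ref{psi}) by
$\Sigma(s)U$. Furthermore,
\[
\big(\Sigma(s^1)\otimes\cdots\otimes\Sigma(s^n)\big)^{\dagger}|G\rangle
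=\pm|G_{t,\epsilon}\rangle ,
\]
where $(t,\epsilon)$ is the outcome that the referee announces. Each string of
results thus has probability $4^{-n}p(t,\epsilon)$. Exactly $4^n$ strings lead
to each outcome, so the distribution is correct.

\section{Discussion and outlook}
\label{disc}

The three nested strategy spaces of the two-player game cost exactly zero, two
and six qubits. The estimate of six photons in \cite{PSWZ} is therefore too
high for the two-parameter space once longer messages are admitted. It is
exactly right for $SU(2)$, and there no choice of state, finite message length
or postselection can lower it. With more players the cost depends on the parity
of their number. In particular, the three-player game with unrestricted
unitaries needs only a three-photon GHZ state and one adjustable analyzer per
photon.

Our protocols use every measurement result, although an optical source may
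still need heralding or postselection to prepare the state. If the prepared
state is within trace distance $\eta$ of the ideal one, every outcome
distribution is within total variation distance $\eta$ of its target.

Some limitations remain. The sixteen-bit messages reveal information about the
strategies to the referee, and we have not minimized their length. We do not
know whether $\mathcal{S}_2$ can be played on fewer than six qubits with
two-bit messages. The lower bounds concern exact realizations. At any fixed
message length they imply a nonzero error floor for schemes without
postselection or shared randomness, as shown in the appendix, but we have not
computed its size. They also exclude continuous shared randomness, which is a
strong resource for classical simulation \cite{TB,deGois}. Finally, we have not
treated games with partially entangled states.

\appendix
\setcounter{section}{1}

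\section*{Appendix}

\noindent\textit{Outcome amplitudes.}
The state $|C\rangle=P|00\rangle$ is stabilized by $X\otimes Z$, $Z\otimes X$
and $Y\otimes Y$, and $P|o_Ao_B\rangle=Z^{o_A}\otimes Z^{o_B}|C\rangle$. Acting
on $|C\rangle$, we may therefore replace $Y\otimes Z$ by
$-iZ\otimes\mathbb{I}$, and $Z\otimes Y$ by $-i\mathbb{I}\otimes Z$. Likewise,
both $Y\otimes\mathbb{I}$ and $\mathbb{I}\otimes Y$ become $-iZ\otimes Z$.
Expanding $U_A=x_1\mathbb{I}-ix_2Y-ix_3Z$ and $U_B=y_2\mathbb{I}-iy_1Y-iy_3Z$
shows that (\ref{circuit}) equals
\[
f_3|00\rangle+if_2|01\rangle+if_1|10\rangle-f_0|11\rangle ,
\]
which proves (\ref{prob}).

The second column of $U_j\in SU(2)$ is $(-b_j^*,a_j^*)$. For
$V=U_1\otimes\cdots\otimes U_n$ this gives
\[
\langle\tau|V|0\ldots0\rangle=\zeta_\tau,\qquad
\langle\bar\tau|V|1\ldots1\rangle=(-1)^{|\tau|}\zeta_\tau^* .
\]
Taking $\tau=t$ and $\tau=\bar t$ and collecting the four terms gives
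(\ref{amp}).

\medskip\noindent\textit{Validity of the referee's rule for $\mathcal{S}_2$.}
Polarizing the identity $\sum_kf_k(x,y)^2=|x|^2|y|^2$ in both arguments gives
$\sum_kR_k=1$. We have $R_0\geq0$ and $T_i\geq0$, since all the coordinates
involved are nonnegative. If $i$ is unshared, one sector lies entirely on one
side of the other. Then $f_i$ is nonnegative for all pairs of corners of the two
cells, or nonpositive for all of them, and so $R_i\geq0$.

For a shared $i$ put
\[
\Pi_i=\frac{|g^{(i)}|\,|g'^{(i)}|\,|h^{(i)}|\,|h'^{(i)}|}
{(g\cdot g')(h\cdot h')}.
\]
All four projections lie in one sector of angle $\delta$. Consequently
\begin{eqnarray*}
&&g\cdot h\geq g^{(i)}\cdot h^{(i)}\geq\cos\delta\,|g^{(i)}||h^{(i)}|,\\
&&|f_i(g,h)|\leq\sin\delta\,|g^{(i)}||h^{(i)}|,\\
&&L_ig\cdot L_ig'\leq g^{(i)}\cdot g'^{(i)}\leq|g^{(i)}||g'^{(i)}|,
\end{eqnarray*}
and similarly for the other pairs. The first line gives
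$R_0\geq\cos^2\delta\,\Pi_i$. The other two then give
\[
|R_i|\leq\tan^2\delta\,R_0,\qquad T_i\leq9\tan^2\delta\,R_0 .
\]
At most one $T_i$ is used in a run, because each player has only one setting.
The probability left for the outcome $0$ is $R_0$, plus the sum of the shared
$R_i$, minus this $T_i$ if there is one. It is therefore at least
$(1-12\tan^2\delta)R_0$. This is nonnegative, since
$\tan^2\delta=7-4\sqrt3<1/12$.

\medskip\noindent\textit{The lower bounds.}
Part (ii) of the theorem follows from a lemma.

\medskip\noindent\textbf{Lemma.} \textit{Let a family of one player's
strategies be labelled by $x\in\Omega$, where $\Omega$ is a nonempty open
semialgebraic subset of the unit sphere in $\mathbb{R}^{D+1}$ and $D\geq1$. Let
a family of profiles of the other players be labelled by
$r\in\mathcal{R}\subset\mathbb{R}^{D+1}$. Suppose that a fixed outcome has
probability $(x\cdot r)^2$. Suppose also that $\mathcal{R}$ contains a nonzero
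multiple of every nonzero vector that is orthogonal to some point of $\Omega$.
Then the player holds at least $D$ qubits in any realization.}

\medskip\noindent\textit{Proof.}
Let her hold $m<D$ qubits. Let $\mu$ range over the finitely many records of
shared randomness and of messages that she sends and receives. Her single-qubit
measurements associate with $\mu$ a separable positive operator $E_\mu(x)$.

Contracting the resource state with the measurement operators of all other
parties gives positive operators $W_\mu(r)$ and $S_\mu(r)$ on her qubits. The
first corresponds to keeping the run and announcing the fixed outcome, and the
second to keeping the run. Neither depends on $x$. A realization satisfies
\begin{equation}
\sum_\mu\mathrm{tr}[E_\mu W_\mu(r)]
=(x\cdot r)^2\sum_\mu\mathrm{tr}[E_\mu S_\mu(r)]
\qquad(r\in\mathcal{R})
\label{exact}
\end{equation}
with $E_\mu=E_\mu(x)$, and the sum on the right is positive. We use nothing
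else about the realization.

\smallskip
\emph{Step 1: the operators can be chosen differentiable.}
Let $K(x)$ be the convex cone of all tuples $(E_\mu)$ of separable positive
operators that satisfy (\ref{exact}). That equation depends on $r$ only through
the operators $W_\mu(r)$ and $r_ir_jS_\mu(r)$, and is linear in them. These
lists of operators span a finite-dimensional space, so finitely many values of
$r$ imply all the rest.

By Carath\'eodory's theorem, each $E_\mu$ is a sum of $4^m$ terms
$|\chi_\ell\rangle\langle\chi_\ell|$. Here
$\chi_\ell=\chi_{\ell1}\otimes\cdots\otimes\chi_{\ell m}$ is a product vector,
possibly zero, and is a scalar if $m=0$. We let $\ell$ run over the terms of
all the $E_\mu$, and write $\mu(\ell)$ for the record to which a term belongs.
Membership in $K(x)$ is then a finite system of polynomial equations in $x$ and
the real and imaginary parts of the factors. By the Tarski--Seidenberg theorem,
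the further condition that $\sum_\mu\mathrm{rank}\,E_\mu$ is maximal in $K(x)$
is semialgebraic.

We use two standard facts \cite[chapters 6 and 7]{vdD}. A semialgebraic family
of nonempty sets has a semialgebraic selection. A semialgebraic map on $\Omega$
is continuously differentiable on some nonempty open subset. We can thus choose
the factors to be $C^1$ functions of $x$ near some point $x_0$, so that they
give an element of $K(x)$ of maximal total rank. Passing to a smaller open set,
and moving $x_0$ into it, we may assume that each $\chi_\ell$ vanishes
everywhere or nowhere. We drop those that vanish.

Adding the original tuple to the chosen one gives another element of $K(x)$, so
it cannot increase any rank. The support of each chosen $E_\mu$ therefore
contains the support of the original one. It follows that
\[
\sigma(x,r)=\sum_\ell\langle\chi_\ell(x)|S_{\mu(\ell)}(r)|\chi_\ell(x)\rangle>0
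\qquad(r\in\mathcal{R}).
\]

\emph{Step 2: each product vector is stationary in some complex direction.}
The tangent space at $x_0$ is $x_0^\perp$. Extend the derivative $\partial_\xi$
at $x_0$ complex-linearly to $\xi\in x_0^\perp\otimes\mathbb{C}$. For fixed
$\ell$, the conditions
\[
\det(\chi_{\ell j},\partial_\xi\chi_{\ell j})=0\qquad(j=1,\ldots,m)
\]
are $m$ linear equations in $D>m$ complex unknowns. They have a nonzero
solution $\xi_\ell$. By the product rule, $\partial_{\xi_\ell}\chi_\ell$ is a
multiple of $\chi_\ell(x_0)$.

For each $\ell$, the real vectors $r\in x_0^\perp$ with $\xi_\ell\cdot r=0$
form a proper subspace of $x_0^\perp$. Finitely many proper subspaces cannot
cover it. By hypothesis we can therefore fix $r\in\mathcal{R}$ with
$x_0\cdot r=0$ and $\xi_\ell\cdot r\neq0$ for every $\ell$.

\smallskip
\emph{Step 3: comparison near the zero.}
Put $\psi_\ell(x)=W_{\mu(\ell)}(r)^{1/2}\chi_\ell(x)$. Equation (\ref{exact})
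becomes
\[
\sum_\ell\|\psi_\ell(x)\|^2=\sigma(x,r)\,(x\cdot r)^2 .
\]
Thus $\psi_\ell(x_0)=0$ for all $\ell$. Comparing second-order terms along a
curve through $x_0$ with real velocity $\xi$ gives
\[
\sum_\ell\|\partial_\xi\psi_\ell\|^2=\sigma(x_0,r)\,(\xi\cdot r)^2 .
\]
The linear map $\xi\mapsto\partial_\xi\psi_\ell$ therefore vanishes whenever
$\xi\cdot r=0$. So there are vectors $v_\ell$ with
\[
\partial_\xi\psi_\ell=(\xi\cdot r)\,v_\ell,\qquad
\sum_\ell\|v_\ell\|^2=\sigma(x_0,r)>0 .
\]
The first identity extends to complex $\xi$ by linearity. At $\xi=\xi_\ell$ its
left side is a multiple of $\psi_\ell(x_0)=0$, by Step 2. Since
$\xi_\ell\cdot r\neq0$, every $v_\ell$ vanishes. This contradicts the second
identity and proves the lemma.

\medskip
We apply the lemma to each player in turn.

For even $n$, equation (\ref{amp}) gives
\[
p(0,0)=\big[\mathrm{Re}(a_ja'+b_jb')\big]^2,\qquad
a'=\prod_{l\neq j}a_l,\qquad b'=\prod_{l\neq j}b_l .
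\]
This has the form $(x\cdot r)^2$, where $x=(a_j,b_j)$ ranges over the unit
sphere of $\mathbb{C}^2=\mathbb{R}^4$ and $r=(a'^*,b'^*)$. Let all opponents
take $|a_l|=\cos\omega$ and $|b_l|=\sin\omega$, with $\omega\in[0,\pi/2]$. Then
$|b'|/|a'|$ takes every value in $[0,\infty]$, and the phases of $a'$ and $b'$
are free. So $r$ can point in any direction, and the lemma applies with $D=3$.

For odd $n$, let every player choose a diagonal unitary with
$a_l=e^{i\varphi_l}$. Then $p(0,0)=\cos^2(\sum_l\varphi_l)$, and the lemma
applies on the unit circle, with $D=1$.

For $\mathcal{S}_2$, take $x_3=y_3=0$. Then $p_{00}=(x_1y_2-x_2y_1)^2$. The
lemma applies with $D=1$, with $\Omega$ the open quarter circle and
$r=(y_2,-y_1)$. The same argument holds for B. This proves part (ii).

The error floor mentioned in Section \ref{disc} follows by compactness. Fix the
message length, and allow no postselection or shared randomness. Suppose that
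schemes in which a given player has too few qubits approximate the game
uniformly, with error tending to zero. All the operators $E_\mu(x)$, $W_\mu(r)$
and $S_\mu(r)$ lie between $0$ and $\mathbb{I}$, and the separable operators
form a closed set. By Tychonoff's theorem these families have a pointwise
cluster point. It satisfies (\ref{exact}) with the sum on the right equal to
$1$, which the proof of the lemma excludes.

\medskip\noindent\textit{Deviations in $\mathcal{S}_2$.}
If B plays $d$, then $y=(1,0,0)$. This vector lies on an extreme ray of the
octant, so $h=h'=y$. Hence $R_1=0$, and $T_1=0$ whenever it is defined. The
outcome $10$ never occurs, whatever A sends, and she earns at most $3$. If A
plays $d$, then $g=g'=(0,1,0)$, and the outcome $01$ is excluded in the same
way.

\medskip\noindent\textit{Deviations for odd $n$.}
Let player 1 use arbitrary measurement operators $E_{\tau,e}$, labelled by her
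message. The argument is the same for the other players. Condition on the
others' draws $\tau'=(\tau_2,\ldots,\tau_n)$, and put
\[
|w_\epsilon\rangle=
\frac{|0\rangle+(-1)^{\epsilon+|\tau'|}
e^{-2i(\varphi_2+\cdots+\varphi_n)}|1\rangle}{\sqrt2}.
\]
The parity of their measurement results is uniform. For the parity that makes
her bit $e$ lead to $\epsilon$, her qubit is left in the state
$Z^e|w_\epsilon\rangle$. The probability that she sends $\tau$ and the referee
obtains $\epsilon$ is therefore
\[
\frac12\langle w_\epsilon|N_\tau|w_\epsilon\rangle,\qquad
N_\tau=\sum_eZ^eE_{\tau,e}Z^e .
\]
Here $N_\tau\geq0$ and $\mathrm{tr}(N_0+N_1)=2$.

The state $|w_\epsilon\rangle$ lies on the equator of the Bloch sphere, so we
may delete the $Z$ component of $N_\tau$. What remains is a nonnegative
combination of two equatorial projectors. Now consider an honest player with a
diagonal or antidiagonal unitary. She has a definite value of $\tau$, and by
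(\ref{equator}) her $N_\tau$ is twice an equatorial projector, which she can
choose freely through $\varphi$. The deviation is thus a mixture of at most
four honest strategies.

\medskip\noindent\textit{Deviations for even $n$.}
Refine the measurement of player 1 into operators
$|m_\nu\rangle\langle m_\nu|$, each of which determines her message. Choose a
string $s^\nu\in\{0,1\}^3$ that would honestly give the same message, and
define
\[
\Lambda_\nu=\Sigma(s^\nu)^{\dagger}\sum_z\langle m_\nu|z\rangle\,\Sigma(z).
\]
For fixed $\nu$, each outcome arises from $8^{n-1}/2^n$ strings of the other
players' results. By (\ref{psi}), the probability of $(t,\epsilon)$ is then
\[
\frac18\sum_\nu|\langle G_{t,\epsilon}|
\Lambda_\nu\otimes U_2\otimes\cdots\otimes U_n|G\rangle|^2 .
\]
The real multiples of $SU(2)$ matrices form the real span of $\mathbb{I}$,
$iX$, $iY$ and $iZ$. We can therefore write
$\Lambda_\nu=\lambda_\nu V_\nu+i\lambda'_\nu V'_\nu$, with real
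$\lambda_\nu,\lambda'_\nu$ and $V_\nu,V'_\nu\in SU(2)$.

For even $n$ and a fixed outcome, the amplitude (\ref{amp}) is real for all
profiles or imaginary for all profiles. The two parts of $\Lambda_\nu$ thus do
not interfere. The distribution is the one obtained by playing $V_\nu$ with
weight $\lambda_\nu^2/8$ and $V'_\nu$ with weight $\lambda_\nu'^{\,2}/8$. These
weights do not depend on the opponents, and summing over outcomes shows that
they add up to one. This completes the proof of the theorem.

\end{document}
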